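\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Weak stability of Lagrangian solutions: a short proof]{A short proof of weak stability for Lagrangian solutions of the semigeostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{fln}, Faria, Lopes Filho and Nussenzveig Lopes proved that the Lagrangian flows of the semigeostrophic system in physical space converge in $L^r$, $r<\infty$, along a subsequence and at almost every time, when the initial potential vorticities converge strongly in $L^1$. Here we give a short proof. We write the distance from a Lagrangian flow to a fixed continuous function as an integral against the initial potential vorticity, and we pass to the limit in this integral. The convergence is obtained at every time, and locally uniformly in time. The argument also covers weak $L^1$ convergence of the data and the shallow water system. The only deep tool is Ambrosio's well-posedness theorem, which is already needed to define the flows.
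\end{abstract}

\maketitle

\section{The semigeostrophic system and its Lagrangian solutions}

The semigeostrophic equations describe rotation-dominated motion of the atmosphere and the oceans at large scales; see Hoskins \cite{hoskins} and the monograph \cite{cullen}. We treat the incompressible system in a bounded three-dimensional domain first, and the shallow water system in Section 4.

In dual variables the system is a transport equation for the \emph{potential vorticity}, coupled to an optimal transport problem. Weak solutions in these variables were found by J.-D. Benamou and Y. Brenier \cite{bb}, and later for integrable data in \cite{ln} and for measures in \cite{loeper}. M. Cullen and M. Feldman \cite{cf} returned to physical variables by introducing Lagrangian solutions, which they constructed for potential vorticities in $L^q$, $q>1$. J. Faria, M. Lopes Filho and H. Nussenzveig Lopes \cite{fln} proved that these solutions are stable under $L^1$ perturbations of the initial potential vorticity, and so reached $q=1$. Later work includes Eulerian solutions under stronger hypotheses \cite{acdf1,acdf2} and generalized Lagrangian solutions for singular data \cite{ft1,ft2}.

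Our purpose is to simplify the proof of the main result of \cite{fln}, Theorem 3.1 there. The physical flow is a composition of three discontinuous maps, and the proof in \cite{fln} varies them one at a time. The resulting terms are handled with Orlicz space duality, a two-parameter mollification combined with Ambrosio's stability theorem, almost everywhere continuity of convex gradients, Lusin's theorem and repeated extraction of subsequences. We use none of these steps. We compare each flow with a fixed continuous function, which takes a single change of variables, formula \eqref{key}. The information we need about the flows in dual space is proved directly from uniqueness, in Lemma \ref{flows}.

Both ideas have classical origins. The proof of Lemma \ref{flows} is the argument of DiPerna and Lions \cite{dl}: weak compactness, uniqueness and conservation of the $L^2$ norm. The comparison with a continuous function is the device behind the fact that maps converge in measure when the measures carried by their graphs converge to a measure carried by a graph; see \cite[Section 5.4]{ags} and \cite[Corollary 5.23]{villani}, and compare the continuity of the polar factorization in \cite{brenier}. Our contribution is to observe that these two arguments give the whole theorem.

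Fix a bounded domain $\Omega\subset B(0,S)\subset\real^3$ and a time $T>0$. In terms of the velocity $u$ and the modified pressure $P=p+\frac12(x_1^2+x_2^2)$, the system reads
\begin{equation}\label{phys}
\left\{\begin{array}{ll}
(\partial_t+u\cdot\nabla)\nabla P=J(\nabla P-x),\quad \dv u=0&\mbox{in }\Omega\times(0,T),\\
u\cdot\nu=0&\mbox{on }\partial\Omega\times(0,T),\\
P(\cdot,0)=P_0&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
where $J(v_1,v_2,v_3)=(-v_2,v_1,0)$. A subscript $t$ denotes evaluation at time $t$, the symbol $\#$ denotes pushforward, and $\chi_\Omega$ stands for Lebesgue measure on $\Omega$. We identify an absolutely continuous measure with its density.

A function on $\Omega$ is called convex if it is the restriction of a convex function on a convex open set. If its gradient is bounded by $L$ in $\Omega$, then the supremum of its tangent planes extends it to an $L$-Lipschitz convex function on $\real^3$. We call $P$ an \emph{admissible pressure} if each $P_t$ is convex and
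\[
P\in L^\infty([0,T);W^{1,\infty}(\Omega))\cap C([0,T);W^{1,r}(\Omega))\quad\mbox{for all }r<\infty.
\]
Its potential vorticity and its Legendre transform are
\[
\alpha_t=\nabla P_t\#\chi_\Omega,\qquad P_t^*(X)=\sup_{x\in\Omega}\{x\cdot X-P_t(x)\},
\]
and the dual form of \eqref{phys} is
\begin{equation}\label{dual}
\partial_t\alpha+\dv(U\alpha)=0,\qquad U(X,t)=J[X-\nabla P_t^*(X)].
\end{equation}
The function $P^*$ is continuous in $(X,t)$, and it is convex and $S$-Lipschitz in $X$. Setting gradients equal to zero where they do not exist, we see that $\nabla P^*$ is Borel, bounded by $S$, and bounded in $BV_{loc}(\real^3)$ uniformly in time.

\begin{defi}[\cite{cf}]\label{lagr}
Let $P$ be an admissible pressure and let $F:\Omega\times[0,T)\to\Omega$ be a Borel map in $C([0,T);L^r(\Omega))$ for all $r<\infty$. The pair $(P,F)$ is a \emph{Lagrangian solution} of \eqref{phys} if:
\begin{enumerate}
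\item[(i)] $F_0(x)=x$ a.e., and $F_t\#\chi_\Omega=\chi_\Omega$ for every $t$;
\item[(ii)] each $F_t$ has a measure-preserving two-sided inverse almost everywhere, and these inverses are jointly Borel in $(x,t)$;
\item[(iii)] $Z_t=\nabla P_t\circ F_t$ is a weak solution of $\partial_tZ=J(Z-F)$, $Z_0=\nabla P_0$.
\end{enumerate}
\end{defi}

The construction of $F$ rests on the following theorem of L. Ambrosio; for the inverse flow see also \cite[Section 2]{cf}.

\begin{teo}[\cite{amb}]\label{ambrosio}
Let $b$ be a bounded, divergence-free Borel vector field on $\real^d\times[0,T)$ which belongs to $L^1((0,T);BV_{loc}(\real^d))$.
\begin{enumerate}
\item[(i)] For each bounded initial datum, $\partial_tw+\dv(bw)=0$ has at most one weak solution in $L^\infty(\real^d\times(0,T))$.
\item[(ii)] There is an essentially unique Borel flow $\Phi$ such that each $\Phi_t$ preserves Lebesgue measure and
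\[
\Phi_t(X)=X+\int_0^tb(\Phi_s(X),s)\,ds\quad\mbox{for a.e. $X$ and all $t$.}
\]
Each $\Phi_t$ has a measure-preserving two-sided inverse $\Phi_t^{-1}$ almost everywhere, jointly Borel in $(X,t)$.
\end{enumerate}
\end{teo}

Let $P$ be an admissible pressure such that $\alpha_0$ is integrable and vanishes outside $B_0:=B(0,R_0)$. As in \cite{cf,fln}, we cut off $U$ at infinity. Fix $R>R_0+ST$ and $\varrho\in C_c^\infty(\real)$ with $\varrho=1$ on $[-R,R]$, and set
\[
b(X,t)=J[H(X)-\nabla P_t^*(X)],\qquad H(X)=\big(\varrho(X_i)X_i\big)_{i=1,2,3}.
\]
Theorem \ref{ambrosio} applies to $b$ and yields the flow $\Phi$ in dual space. In $B(0,R)$ we have $b=U$, and hence $X\cdot b\leq S|X|$. Therefore
\begin{equation}\label{confine}
\Phi_t(X)\in B(0,R)\quad\mbox{for a.e. $X\in B_0$ and all $t$,}
\end{equation}
and, by uniqueness, these trajectories do not depend on the cut-off. The \emph{Lagrangian flow in physical space} associated with $P$ is
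\begin{equation}\label{flow}
F_t=\nabla P_t^*\circ\Phi_t\circ\nabla P_0.
\end{equation}

\begin{teo}[\cite{cf}]\label{exist}
Let $P_0$ be convex, with $\nabla P_0\#\chi_\Omega$ compactly supported and in $L^q(\real^3)$ for some $q>1$. Then there is an admissible pressure $P$ with initial value $P_0$ such that
\begin{equation}\label{transp}
\alpha_t=\Phi_t\#\alpha_0\quad\mbox{for all }t\in[0,T),
\end{equation}
and $(P,F)$ is a Lagrangian solution of \eqref{phys}.
\end{teo}

We use Theorem \ref{exist} only to recover the case $q=1$, in Corollary \ref{cor}.

\section{Characteristics and convex potentials}

We record some standard facts, with their proofs. Let $b$ and $\Phi$ be as in Theorem \ref{ambrosio}, let $w_0\in L^1(\real^d)$ and put $w_s=w_0\circ\Phi_s^{-1}$. For $\phi\in C_c^1(\real^d\times[0,T])$, the chain rule along trajectories and the change of variables $\Phi_s$ give
\begin{equation}\label{char}
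\int w_0(X)\big[\phi(\Phi_t(X),t)-\phi(X,0)\big]\,dX=\int_0^t\!\!\int w\,(\partial_s\phi+b\cdot\nabla\phi)\,dX\,ds.
\end{equation}
In particular, $w$ is a weak solution of $\partial_tw+\dv(bw)=0$ with datum $w_0$.

\begin{lema}\label{inverse}
Let $P$ be convex and Lipschitz on $\Omega$, let $0\leq h\in L^1(\Omega)$, and assume that $\alpha=\nabla P\#h$ is absolutely continuous. Then
\[
\nabla P^*(\nabla P(x))=x\quad\mbox{for $h$-a.e. }x.
\]
Consequently $\nabla P^*\#\alpha=h$, and $\nabla P(\nabla P^*(X))=X$ for $\alpha$-a.e. $X$.
\end{lema}

\begin{proof}
Let $P$ be differentiable at $x\in\Omega$. We have $P^*(Y)-x\cdot Y\geq-P(x)$ for all $Y$, and by convexity equality holds at $Y=\nabla P(x)$. Thus $\nabla P^*(\nabla P(x))=x$ if $P^*$ is differentiable at $\nabla P(x)$. The set where $P^*$ is not differentiable is Lebesgue null, hence $\alpha$-null.
\end{proof}

The rest of this section is needed only for Proposition \ref{compact}. Let $\mathcal M$ be the set of nonnegative measures of mass $|\Omega|$ on $\overline{B(0,R)}$, with the weak-$*$ topology. It is compact, and it is metrized by $d(\mu,\mu')=\sup\{\int f\,d(\mu-\mu'):\mathrm{Lip}\,f\leq1\}$. Brenier's theorem \cite{brenier,mccann} states that for each $\mu\in\mathcal M$ there is a convex function whose gradient pushes $\chi_\Omega$ forward to $\mu$, and that this gradient is unique a.e. in $\Omega$. As $\Omega$ is connected, exactly one such function on $\Omega$ has mean zero. We call it $P_\mu$.

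\begin{lema}\label{potentials}
If $\mu_n\to\mu$ in $\mathcal M$, then $P_{\mu_n}\to P_\mu$ uniformly, $\nabla P_{\mu_n}\to\nabla P_\mu$ a.e. in $\Omega$, and $\nabla P_{\mu_n}^*\to\nabla P_\mu^*$ a.e. in $\real^3$.
\end{lema}

\begin{proof}
Recall that pointwise convergence of finite convex functions implies a.e. convergence of their gradients \cite[Theorem 24.5]{rock}. Extend each $P_{\mu_n}$ to an $R$-Lipschitz convex function on $\real^3$. Any locally uniform limit point $Q$ is convex, has mean zero on $\Omega$ and satisfies $\nabla Q\#\chi_\Omega=\mu$. So $Q=P_\mu$ on $\Omega$, and $P_{\mu_n}\to P_\mu$ uniformly on $\Omega$ by the Arzel\`a--Ascoli theorem. Then $P_{\mu_n}^*\to P_\mu^*$ uniformly on $\real^3$, and both statements about gradients follow.
\end{proof}

\section{Weak stability in physical space}

Let $P^n$ and $P$ be admissible pressures whose initial potential vorticities are integrable and vanish outside $B_0$. Let $b^n,\Phi^n,F^n$ and $b,\Phi,F$ be the associated fields and flows, and write
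\[
G^n_t=\nabla(P^n_t)^*,\qquad G_t=\nabla P_t^*.
\]
We assume that
\begin{align}
\alpha_0^n\to\alpha_0&\quad\mbox{in }L^1(\real^3),\label{h1}\\
G^n_t\to G_t&\quad\mbox{in }L^1_{loc}(\real^3),\mbox{ for each }t\in[0,T).\label{h2}
\end{align}
This contains the setting of \cite[Theorem 3.1]{fln}. There the $P^n$ come from weak solutions of \eqref{dual} satisfying \eqref{h1}, and the theorem is stated after fixing a subsequence, provided by \cite{ln}, with several convergence properties, one of which is \eqref{h2}. We will construct such a subsequence independently in Proposition \ref{compact}.

The main result is the following. In \cite{fln} the conclusion is obtained for a further subsequence and almost every $t$.

\begin{teo}\label{main}
Assume \eqref{h1} and \eqref{h2}. Then, for every $t\in[0,T)$ and every $r\in[1,\infty)$,
\[
F^n_t\longrightarrow F_t\quad\mbox{strongly in }L^r(\Omega).
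\]
\end{teo}

The proof requires one lemma.

\begin{lema}\label{flows}
Assume \eqref{h2}. If $f^n\to f$ in $L^2(\real^3)$, then $f^n\circ\Phi^n_t\to f\circ\Phi_t$ in $L^2(\real^3)$ for every $t\in[0,T)$.
\end{lema}

\begin{proof}
Composition with $\Phi^n_t$ or $\Phi_t$ is a linear isometry of $L^2$. Hence we may assume that $f^n=f\in C_c^1$, and it suffices to prove weak convergence.

Fix $w_0\in C_c(\real^3)$ and set $w^n_s=w_0\circ(\Phi^n_s)^{-1}$, $w_s=w_0\circ\Phi_s^{-1}$. By \eqref{char}, $w^n$ solves the continuity equation with velocity $b^n$ and datum $w_0$. We have $|w^n|\leq\|w_0\|_\infty$, and $b^n\to b$ in $L^1_{loc}(\real^3\times[0,T])$ by \eqref{h2} and dominated convergence. So every weak-$*$ limit point of $w^n$ in $L^\infty$ solves the equation with velocity $b$ and datum $w_0$, and equals $w$ by Theorem \ref{ambrosio}(i). Thus $w^n\rightharpoonup w$ weak-$*$, and \eqref{char} with $\phi=f$ gives
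\[
\int w_0\,(f\circ\Phi^n_t-f\circ\Phi_t)\,dX=\int_0^t\!\!\int(w^nb^n-wb)\cdot\nabla f\,dX\,ds\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $g\in C_c(\real^3;\real^3)$. By Lemma \ref{inverse}, $g=g\circ G_0^n\circ\nabla P_0^n$ a.e. in $\Omega$. Since $\nabla P^n_0\#\chi_\Omega=\alpha_0^n$, formula \eqref{flow} gives
\begin{equation}\label{key}
\int_\Omega|F^n_t-g|^r\,dx=\int_{B_0}\theta^n\alpha_0^n\,dX,\qquad\theta^n:=|G^n_t\circ\Phi^n_t-g\circ G^n_0|^r.
\end{equation}
The same identity holds without the index $n$.

By \eqref{h2} and the bound $|G^n_t|\leq S$, Lemma \ref{flows} applies to $f^n=\chi_{B(0,R)}G^n_t$. In view of \eqref{confine}, it shows that $G^n_t\circ\Phi^n_t\to G_t\circ\Phi_t$ in $L^2(B_0)$. Also $g\circ G_0^n\to g\circ G_0$ in measure on $B_0$, by \eqref{h2} at time zero. Hence the $\theta^n$ are uniformly bounded and converge to $\theta$ in measure on $B_0$. By \eqref{h1} and dominated convergence,
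\begin{equation}\label{limit}
\int_{B_0}\theta^n\alpha_0^n\,dX\longrightarrow\int_{B_0}\theta\,\alpha_0\,dX.
\end{equation}
This says that $\|F^n_t-g\|_{L^r(\Omega)}\to\|F_t-g\|_{L^r(\Omega)}$. Therefore
\[
\limsup_{n\to\infty}\|F^n_t-F_t\|_{L^r(\Omega)}\leq2\,\|F_t-g\|_{L^r(\Omega)},
\]
and the right-hand side can be made arbitrarily small by the choice of $g$.
\end{proof}

\begin{obs}\label{times}
If, in addition, $t_n\to t<T$ and $G^n_{t_n}\to G_t$ in $L^1_{loc}$, then $F^n_{t_n}\to F_t$ in $L^r(\Omega)$. Indeed, both proofs hold with $t_n$ in place of $t$ in the terms indexed by $n$. The last display in the proof of Lemma \ref{flows} only acquires the extra term $\int_t^{t_n}\!\int w^nb^n\cdot\nabla f$, which is $O(|t_n-t|)$.
\end{obs}

\begin{obs}\label{weak}
In this section and the next, weak convergence of $\alpha_0^n$ in $L^1$ can replace strong convergence. A weakly convergent sequence is uniformly integrable, by the Dunford--Pettis theorem. If $0\leq\theta^n\leq C$, the two sides of \eqref{limit} differ by at most
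\[
M\int_{B_0}|\theta^n-\theta|+C\int_{\{\alpha_0^n>M\}}\alpha_0^n+\Big|\int_{B_0}\theta\,(\alpha_0^n-\alpha_0)\Big|,
\]
and we let $n\to\infty$ and then $M\to\infty$.
\end{obs}

The proof of Theorem \ref{main} is complete at this point. To keep the article independent of \cite{fln,ln}, we now show that a sequence of solutions has a subsequence satisfying \eqref{h2}, and that the limit is a Lagrangian solution. The solutions of \cite{cf,fln} satisfy \eqref{transp}; see also Remark \ref{converse}.

\begin{prop}\label{compact}
Let $P^n$ be admissible pressures satisfying \eqref{transp}, whose initial potential vorticities vanish outside $B_0$ and converge in $L^1$ to $\alpha_0$. Then there are a subsequence and an admissible pressure $P$, with initial potential vorticity $\alpha_0$, for which \eqref{h2} holds. Moreover, $\alpha$ is a weak solution of \eqref{dual}, $(P,F)$ is a Lagrangian solution of \eqref{phys}, and along this subsequence
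\[
\sup_{0\leq t\leq T'}\|F^n_t-F_t\|_{L^r(\Omega)}\longrightarrow0\quad\mbox{for all $T'<T$ and $r<\infty$.}
\]
\end{prop}

\begin{proof}
By \eqref{confine} and \eqref{transp}, $\alpha^n_t\in\mathcal M$ and $d(\alpha^n_t,\alpha^n_s)\leq|\Omega|\,\|b^n\|_\infty|t-s|$. The fields $b^n$ are uniformly bounded, so a subsequence of the curves $t\mapsto\alpha^n_t$ converges uniformly to a continuous curve $t\mapsto\alpha_t$ in $\mathcal M$. Put $P_t=P_{\alpha_t}$. By Lemma \ref{potentials}, $P$ is admissible and, whenever $t_n\to t<T$, both $G^n_{t_n}$ and $G_{t_n}$ converge to $G_t$ a.e., hence in $L^1_{loc}$. In particular \eqref{h2} holds. Remark \ref{times}, applied to $P^n$ and to the constant sequence $P$, gives $F^n_{t_n}\to F_t$ and $F_{t_n}\to F_t$ in $L^r(\Omega)$. This proves the continuity of $F$ in time and the locally uniform convergence.

For $f\in C_c(\real^3)$, Lemma \ref{flows} and the argument for \eqref{limit} yield
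\[
\int f\,d\alpha_t=\lim_{n\to\infty}\int(f\circ\Phi^n_t)\,\alpha_0^n\,dX=\int(f\circ\Phi_t)\,\alpha_0\,dX.
\]
Thus $P$ satisfies \eqref{transp}, and $\alpha_t=\alpha_0\circ\Phi_t^{-1}$ is integrable. By \eqref{char} and \eqref{confine}, $\alpha$ solves \eqref{dual}.

It remains to check Definition \ref{lagr}, which we do as in \cite{cf}. By Lemma \ref{inverse} and \eqref{transp}, each arrow in
\[
(\Omega,\chi_\Omega)\xrightarrow{\ \nabla P_0\ }(\real^3,\alpha_0)\xrightarrow{\ \Phi_t\ }(\real^3,\alpha_t)\xrightarrow{\ G_t\ }(\Omega,\chi_\Omega)
\]
preserves the indicated measures and is invertible almost everywhere. This gives (i) and (ii), with inverse $G_0\circ\Phi_t^{-1}\circ\nabla P_t$; where a map takes a value outside $\Omega$, we replace that value by a fixed point of $\Omega$. It also gives $Z_t=\nabla P_t\circ F_t=\Phi_t\circ\nabla P_0$ a.e., for each $t$. Since $\alpha_0$ is absolutely continuous, for a.e. $x$ the curve $t\mapsto\Phi_t(\nabla P_0(x))$ is a Lipschitz trajectory of $b$ which stays in $B(0,R)$. Hence $\partial_tZ=J(Z-G_t(Z))=J(Z-F)$, which is (iii).
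\end{proof}

\begin{obs}\label{converse}
Condition \eqref{transp} holds whenever the maps \eqref{flow} preserve Lebesgue measure in $\Omega$, so it excludes no Lagrangian solution of this form. To see this, let $Y=\Phi_t\circ\nabla P_0$. The measure $Y\#\chi_\Omega$ is absolutely continuous, so $P_t^*$ is differentiable at $Y(x)$ for a.e. $x$. Then $y\mapsto y\cdot Y(x)-P_t(y)$ attains its maximum over $\overline\Omega$ at $G_t(Y(x))=F_t(x)$. For a.e. $x$ this is a point of $\Omega$ at which $P_t$ is differentiable. Hence $Y=\nabla P_t\circ F_t$, and $\Phi_t\#\alpha_0=Y\#\chi_\Omega=\alpha_t$.
\end{obs}

\begin{coro}[\cite{fln}]\label{cor}
Theorem \ref{exist} holds for $q=1$.
\end{coro}

\begin{proof}
Let $\alpha_0^n=c_n\min\{\alpha_0,n\}$, with $c_n\to1$ chosen so that the mass is $|\Omega|$. Apply Theorem \ref{exist} to $P_{\alpha_0^n}$ and then Proposition \ref{compact}. After adding a constant, the limit pressure has initial value $P_0$.
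\end{proof}

\section{The shallow water case}

In the shallow water model \cite{cg,cf}, the domain $\Omega$ is planar, $J$ is the rotation by $\pi/2$, and the fluid has height $h=P-\frac12|x|^2\geq0$. The potential vorticity is now $\alpha_t=\nabla P_t\#h_t$. With this change, the dual equation is \eqref{dual}, and $b$, $\Phi$ and $F$ are defined as in Section 1.

The next statement contains \cite[Theorem 4.2]{fln}. Its hypotheses are among the convergences fixed there before that theorem is stated.

\begin{teo}
Let $P^n$ and $P$ be admissible pressures with nonnegative heights, whose initial potential vorticities are integrable and vanish outside $B_0$. Assume \eqref{h1} and \eqref{h2} in $\real^2$, and that $h_0^n\to h_0$ in $L^1(\Omega)$. Then, for every $t\in[0,T)$ and $r\in[1,\infty)$,
\[
\lim_{n\to\infty}\int_\Omega|F^n_t-F_t|^r\,h_0\,dx=0.
\]
\end{teo}

\begin{proof}
Lemmas \ref{inverse} and \ref{flows} do not depend on the dimension. Using the first with $h=h_0^n$, we obtain \eqref{key} with $h_0^n\,dx$ in place of $dx$. Then \eqref{limit} gives, for $g\in C_c(\real^2;\real^2)$,
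\[
\int_\Omega|F^n_t-g|^r\,h_0^n\,dx\longrightarrow\int_\Omega|F_t-g|^r\,h_0\,dx.
\]
Since $|F^n_t|\leq S$, we may replace $h_0^n$ by $h_0$ on the left. We conclude as before, by letting $g$ tend to $F_t$ in $L^r(\Omega,h_0\,dx)$.
\end{proof}

\section{Data in the space of measures}

An example in \cite[Section 5]{fln} shows that \eqref{h1} cannot be weakened to weak-$*$ convergence of measures. There $\Omega$ is the unit disk and $\alpha^\vare_t=\vare^{-2}\chi_{B(z(t),\vare)}$, with $z(t)=(\cos t,\sin t)$. The map $F^\vare_t$ is the rotation by the angle $(\vare-1)t/\vare$, which has no limit as $\vare\to0$ if $t>0$.

Our proof locates the obstruction. In this example $G^\vare_t(X)$ converges to $(X-z(t))/|X-z(t)|$ for $X\neq z(t)$, so \eqref{h2} and Lemma \ref{flows} remain valid. The step that breaks down is \eqref{limit}: convergence in measure gives no control of $\theta^\vare$ on the shrinking disk where $\alpha_0^\vare$ concentrates. For singular data, Feldman and Tudorascu \cite{ft1,ft2} proceed instead by generalizing the notion of Lagrangian solution.

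\end{document}
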